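\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp bounds for $p$-elements in finite and profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cosets of finite simple groups in which the proportion of $p$-elements exceeds $2/3$ for $p=2$, or $1/2$ for $p$ odd. As a consequence, a profinite group whose $2$-elements have positive measure has an open subgroup all of whose non-abelian composition factors are of the form $\PSL(2,3^{2^a})$. This proves a conjecture of Lucchini and Otmen in a stronger form. We sharpen their bound for finite groups and extend it to $p=2$. Our constants are optimal for $p=2,3$, and for $p\geq5$ their optimality is equivalent to an arithmetic statement. We also characterize the closed subgroups of the profinite groups whose $p$-elements have positive measure.
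\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. For a profinite group $G$ with normalized Haar measure $\mu$, let $P_p(G)$ be the measure of the set of $p$-elements of $G$. For a finite subset $Y$ of a group, let $P_p(Y)$ be the proportion of $p$-elements in $Y$. Lucchini and Otmen \cite[Theorem 1]{lo} proved that
\[P_p(G)\leq \frac{p}{2(p-1)}\,P_p(G/N)\]
whenever $p$ is odd and $N$ is a non-solvable normal subgroup of a finite group $G$. They deduced that, for odd $p$, a profinite group with $P_p(G)>0$ is virtually prosolvable. For $p=2$ they found an obstruction, the family
\[\Sigma=\{\PSL(2,3^{2^a})\mid a\geq1\}.\]
These are exactly the simple groups $S$ having a coset in $\aut(S)$ made up of $2$-elements \cite[Propositions 14 and 16]{lo}. They asked whether there is a constant $\gamma<1$ with $P_2(gS)\leq\gamma$ for all other non-abelian simple groups $S$ and all $g\in\aut(S)$ \cite[Question 19]{lo}, and settled this for alternating groups. They also conjectured that a profinite group with $P_2(G)>0$ either is virtually prosolvable or has finite quotients with arbitrarily many composition factors in $\Sigma$ \cite[Conjecture 5]{lo}.

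Our main result covers all primes. Call a chief factor \emph{$p$-relevant} if it is non-abelian and, in case $p=2$, is not a direct power of a group in $\Sigma$. Set
\[c_2=\frac89,\qquad c_3=\frac34,\qquad c_p=\frac12\quad(p\geq5).\]

\begin{thm}\label{main}
Let $N$ be a normal subgroup of a finite group $G$, and let $t$ be the number of $p$-relevant factors in a $G$-chief series of $N$. Then
\[P_p(G)\leq c_p^{\,t}\,P_p(G/N).\]
For $p=2$ and $p=3$ the constant $c_p$ is best possible, for each $t\geq1$. For $p\geq5$ it is best possible if and only if $2p^k+1$ or $2p^k-1$ is a prime power for infinitely many $k$.
\end{thm}

We cannot decide the last condition for any $p\geq 5$. However, there is almost no room for a smaller constant valid for all these primes. If $p\geq 7$ is a Mersenne prime then $P_p(\PSL(2,p+1))>\frac12-\frac1{2p}$, and we may take $p=2^{127}-1$.

Theorem \ref{main} rests on the following result, which uses the classification of the finite simple groups. Here $\phi$ is the standard generator of the group of field automorphisms, $\delta$ is a non-inner diagonal automorphism, $\gamma$ is the standard graph automorphism, and $\rho$ is the graph-field automorphism with $\rho^2=\phi$.

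\begin{thm}\label{simple}
Let $S$ be a finite non-abelian simple group and $g\in\aut(S)$. Then $P_2(gS)\leq2/3$ and $P_p(gS)\leq1/2$ for odd $p$, with exactly the following exceptions, in which $f>1$ is a power of $p$ and $i$ is coprime to $p$.
\[
\begin{array}{c|c|c|c}
p&S&gS&P_p(gS)\\ \hline
2&\PSL(2,3^f)&\delta\phi^iS&1\\
2&\PSL(3,2^f)&\gamma\phi^iS&8/9\\
2&\Sp(4,2^f)&\rho^iS&4/5\\
3&\PSL(2,3^f)&\phi^iS&3/4
\end{array}
\]
\end{thm}

The first row and the bound $3/4$ come from \cite{lo}. The theorem answers \cite[Question 19]{lo} affirmatively, with optimal constant $8/9$. It also gives more than the conjecture asks for.

\begin{cor}\label{conj}
A profinite group $G$ with $P_2(G)>0$ has an open normal subgroup all of whose non-abelian composition factors lie in $\Sigma$. In particular, \cite[Conjecture 5]{lo} is true.
\end{cor}

No further restriction on subgroups is possible. For odd $p$ let $\mathfrak C_p$ be the class of finite solvable groups. Let $\mathfrak C_2$ be the class of finite groups whose non-abelian composition factors lie in $\Sigma\cup\{A_5\}$.

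\begin{thm}\label{embed}
A profinite group $H$ is isomorphic to a closed subgroup of a profinite group $G$ with $P_p(G)>0$ if and only if $H$ is virtually pro-$\mathfrak C_p$. If $H$ is pro-$\mathfrak C_p$, then $P_p(G)$ can be taken arbitrarily close to $1$.
\end{thm}

We next ask how large $P_p(G)$ must be to exclude $p$-relevant factors altogether. For $p\geq5$ the bound $P_p(G)>1/2$ suffices, as follows at once from Sylow's theorems and \cite{gmn}. For $p=3$ the bound $P_3(G)>3/4$ suffices by \cite[Corollary 3]{lo}. On the other hand, in their study of groups with many elements of the same order, McCulloch and Lee \cite{ml} observe that the elements of order dividing $9$ make up $191/364$ of $\mathrm{P\Sigma L}(2,27)$. The exact thresholds are
\[\theta_2=\sum_{j\geq0}\frac1{2^{j+1}}\Big(\frac89\Big)^{2^j}=0.7494\ldots,\qquad
\theta_3=\sum_{j\geq0}\frac2{3^{j+1}}\Big(\frac34\Big)^{3^j}=0.5993\ldots\]

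\begin{thm}\label{threshold}
Let $G$ be a profinite group. If $P_3(G)\geq\theta_3$, then $G$ is prosolvable. If $P_2(G)\geq\theta_2$, then all non-abelian composition factors of $G$ lie in $\Sigma$. Neither number can be lowered.
\end{thm}

Finally, let $P_p(G,G)$ be the probability that two random elements topologically generate a pro-$p$ group, and let $P_p(g,G)$ be the same probability with the first element fixed to be $g$. By \cite[Theorem 6]{lo}, $G$ is virtually pro-$p$ if $P_p(G,G)>0$, or if $P_p(g,G)>0$ for every $p$-element $g$. Garonzi, Lucchini and Otmen \cite[Theorem 10]{glo} showed that it is enough to have $P_p(g,G)>0$ on a set of positive measure. These statements follow, without the classification, from an elementary quantitative one.

\begin{thm}\label{pairs}
If $P$ is a Sylow $p$-subgroup of a profinite group $G$, then
\[\mu(P)^2\leq P_p(G,G)=\int_G P_p(g,G)\,d\mu(g)\leq\mu(P).\]
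Both bounds are best possible.
\end{thm}

\section{$p$-elements in a coset of a normal subgroup}

We use without comment that the proportion of $p$-elements in a group, or in a coset, does not decrease on passing to a quotient. The first lemma removes the factor $p/(p-1)$ from the count in \cite[Lemma 9]{lo}.

\begin{lemma}\label{sylow}
Let $G=N\la g\ra$ be finite, with $N\unlhd G$ and $G/N$ a $p$-group. If $K\leq G$ contains a Sylow $p$-subgroup $P$ of $G$, then $P_p(gN)\leq P_p(gN\cap K)$. Moreover,
\[P_p(gN)\leq 1/|N_G(P):P|,\]
and equality here forces each $p$-element of $gN$ to lie in a unique Sylow $p$-subgroup.
\end{lemma}

\begin{proof}
Since $G=KN$, we have $|gN\cap K|=|N|/|G:K|$. The coset $gN$ is invariant under conjugation, and each of its $p$-elements lies in one of the $|G:N_G(K)|$ conjugates of $K$. Hence $P_p(gN)\leq P_p(gN\cap K)/|N_G(K):K|$. Taking $K=P$ gives the remaining claims.
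\end{proof}

The next lemma is the computation in the proof of \cite[Lemma 13]{lo}.

\begin{lemma}\label{cycles}
Let $M\unlhd H$ be finite groups and let $x$ be a $p$-element of $H\wr S_m$. For the $j$-th cycle of $x$ on $\{1,\dots,m\}$, of length $k_j$, let $x_j\in H$ be the coordinate of $x^{k_j}$ at a point of that cycle. Then $P_p(xM^m)=\prod_jP_p(x_jM)$.
\end{lemma}

\begin{proof}
Let $n\in M^m$ be random. The coordinates of $(xn)^{k_j}$ along the $j$-th cycle are conjugate in $H$, and the chosen one is uniformly distributed on $x_jM$. Different cycles give independent elements, and $xn$ is a $p$-element exactly when all these elements are.
\end{proof}

For a non-abelian simple group $S$, let $c_p(S)=\max_{x\in\aut(S)}P_p(xS)$.

\begin{prop}\label{reduction}
Let $N$ be a normal subgroup of a finite group $G$ and let $g\in G$. Then $P_p(gN)\leq\prod c_p(S)$, the product being over the non-abelian factors $S^m$ of a $G$-chief series of $N$.
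\end{prop}

\begin{proof}
Let $M\leq N$ be minimal normal in $G$. A coset of $M$ contains a $p$-element $x$ only if it is a $p$-element of $G/M$. If $M=S^m$ is non-abelian, Lemma \ref{cycles} applied to the image of $x$ in $\aut(S)\wr S_m$ gives $P_p(xM)\leq c_p(S)$. Thus $P_p(gN)\leq c_p(S)P_p(gN/M)$ in this case, and $P_p(gN)\leq P_p(gN/M)$ in any case. Now use induction.
\end{proof}

We shall need a construction taken from the examples in \cite[Section 3]{lo} and \cite[Section 2]{glo}. Let $\alpha$ be a $p$-element normalizing $M$ in some finite group, and let $e\geq1$. In $M\la\alpha\ra\wr C_{p^e}$ put
\[g=(\alpha,1,\dots,1)(1,2,\dots,p^e),\qquad V=M^{p^e},\qquad \Gamma_e(M,\alpha)=V\la g\ra.\]
Let $i=p^ju$ with $p\nmid u$ and $j<e$. Then $g^i$ has $p^j$ cycles and $(g^i)^{p^{e-j}}=(\alpha^u,\dots,\alpha^u)$. Taking $u$-th powers maps the $p$-elements of $\alpha M$ bijectively onto those of $\alpha^uM$. So Lemma \ref{cycles} gives
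\begin{equation}\label{twisted}
P_p(g^iV)=P_p(\alpha M)^{p^j}.
\end{equation}
For each $j<e$, these cosets make up a proportion $(p-1)p^{-j-1}$ of $\Gamma_e(M,\alpha)$.

\section{Cosets of groups of Lie type}\label{lie}

Let $X$ be a simply connected simple algebraic group over $\overline{\mathbb F}_r$, with center $Z$. Fix a maximal torus $T$ in a Borel subgroup $B$, and let $W$ be the Weyl group. Let $A$ be the group of abstract automorphisms of $X$ generated by the standard Frobenius map $\phi$ and the standard graph automorphisms. For types $B_2,F_4$ with $r=2$ and $G_2$ with $r=3$, take instead $A=\la\rho\ra$, where $\rho^2=\phi$. Let $\deg\colon A\to\mathbb Z$ be the homomorphism that sends $\phi$ (respectively $\rho$) to $1$ and the graph automorphisms to $0$. The elements of positive degree are Steinberg endomorphisms.

We work in $X\rtimes A$, and write $X_a=C_X(a)$ and $[x,y]=x^{-1}y^{-1}xy$. For $z\in Z$ and commuting $a,b\in A$ with $\deg a>0$, put
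\[Y_z(a,b)=\{y\in Xb\mid[a,y]=z\}.\]
By the Lang--Steinberg theorem, all elements of $Xa$ are $X$-conjugate, so $Y_z(a,b)$ is non-empty. It is a coset of $X_a$. Its image modulo $Z$ is denoted by $\overline Y_z(a,b)$.

We recall the following from \cite[Sections 2.2 and 2.5]{gls}. Every simple group of Lie type other than the Tits group has the form $S=X_F/Z_F$ with $F\in A$ of positive degree. Every coset of $S$ in $\aut(S)$ is induced by some $Y_z(F,\sigma)$ with $\sigma\in C_A(F)$. An element $y$ with $[F,y]\in Z$ acts trivially on $S$ exactly when $y\in Z\la F\ra$.

The next lemma is a form of Shintani descent. The approach through commuting pairs is due to Deshpande \cite{des} and Harper \cite[Theorem 2.1]{har}. We carry the commutator $z$ along in order to keep track of the coset of $S$.

\begin{lemma}\label{shintani}
Let $g\in\aut(S)$ be a $p$-element, with $gS$ induced by $Y_z(F,\sigma)$. Then $\la F,\sigma\ra=\la F_0\ra\times\la\tau\ra$, where $\tau$ is a graph automorphism of order $1$ or $p$, the degree of $F_0$ is $\gcd(\deg F,\deg\sigma)$, the ratio $\deg F/\deg F_0$ is a power of $p$, and
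\[P_p(gS)=P_p(\overline Y_z(F_0,\tau)).\]
If $\tau$ has order $2$, then $F_0$ can be taken to be a power of $\phi$.
\end{lemma}

\begin{proof}
For commuting $a,b\in A$ let $\mathcal P(a,b)=\{(x,y)\in Xa\times Xb\mid[x,y]=z\}$, with $X$ acting by conjugation. If $\deg a>0$, the $X$-orbits on $\mathcal P(a,b)$ correspond to the $X_a$-classes in $Y_z(a,b)$, with the same stabilizers. A class is a proportion $1/s$ of $Y_z(a,b)$, where $s$ is the order of its stabilizer.

The moves $(x,y)\mapsto(y^{\pm1}x,y)$ and $(x,y)\mapsto(x,x^{\pm1}y)$ are invertible and $X$-equivariant, and they preserve $[x,y]$ and $\la x,y\ra$. By the Euclidean algorithm, a sequence of them takes $(F,\sigma)$ to a pair $(F_0,\tau)$ with $\deg F_0>0$ and $\deg\tau=0$. If $|\tau|=2$, then $F_0\in\la\phi\ra\times\la\tau\ra$, and one more move makes $F_0$ a power of $\phi$. We obtain an equivariant bijection $(x,y)\mapsto(x_0,y_0)$ from $\mathcal P(F,\sigma)$ to $\mathcal P(F_0,\tau)$.

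Put $k=\deg F/\deg F_0$. Since $g$ is a $p$-element, $|\la F,\sigma\ra:\la F\ra|=k|\tau|$ is a power of $p$. Modulo $Z$ we have $\la x,y\ra=\la x_0\ra\times\la y_0\ra$ with $y_0$ of finite order, and $\la x\ra$ has index $k|y_0|$ in this group. For $x=F$ this index is the order of the automorphism of $S$ induced by $y$. So that automorphism is a $p$-element if and only if $y_0$ is a $p$-element modulo $Z$. Summing $1/s$ over the orbits with this property proves the formula.
\end{proof}

Now suppose that $p\neq r$, and let $Y=Y_z(F_0,\tau)$. We bound $P_p(\overline Y)$ by counting tori. For $\tau=1$ this is a familiar method; see \cite{leh,iks}.

Since $\tau$ permutes the simple coroots, $T_\tau=C_T(\tau)$ is a torus. Let $W_\tau=C_W(\tau)$ and $d=|C_Z(\la F_0,\tau\ra)|$. For $w\in W_\tau$ let $t_w$ be the number of fixed points of $wF_0$ on $T_\tau$. For each value $t$ of $t_w$, define
\[t'=\text{the $p'$-part of }t/d,\qquad \beta_t=\frac{|\{w\in W_\tau\mid t_w=t\}|}{t'\,|W_\tau|}.\]

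Let $\Omega$ be the set of $y\in Y$ that are $p$-elements modulo $Z$. Such a $y$ induces a semisimple automorphism of $X$. Hence $C_X(y)$ is connected and reductive \cite[8.2]{st}. It is $F_0$-stable, and it has $|C_X(y)_{F_0}|_r^2$ maximal tori stable under $F_0$ \cite[14.14]{st}. If $R$ is any maximal torus of $C_X(y)$, then $C_X(R)$ is a $y$-stable maximal torus of $X$ contained in a $y$-stable Borel subgroup; see \cite[7.5]{st} and \cite[Th\'eor\`eme 1.8]{dm}.

\begin{lemma}\label{tori}
The number of pairs $(y,R)$, where $y\in\Omega$ and $R$ is an $F_0$-stable maximal torus of $C_X(y)$ with $|R_{F_0}|=t$, is at most $\beta_t|Y|$. In particular,
\[P_p(\overline Y)\leq\sum_t\beta_t=\frac1{|W_\tau|}\sum_{w\in W_\tau}\frac1{t_w'}.\]
\end{lemma}

\begin{proof}
By a \emph{frame} we mean a pair $(T^u,B^u)$, with $u\in X$, such that $T^u$ is $F_0$-stable. Its \emph{type} is the element $w\in W$ with $uF_0u^{-1}\in TwF_0$. By the Lang--Steinberg theorem, the frames of a given type form one $X_{F_0}$-orbit, of length $|Y|/|(T^u)_{F_0}|$.

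Suppose that $y\in\Omega$ fixes this frame. Then $uyu^{-1}\in T\tau$, and $[F_0,y]\in Z\leq T$ gives $w\in W_\tau$. The elements of $Y$ fixing the frame form the coset $(T^u)_{F_0}y$. They all centralize the torus $R=(T_\tau)^u$, and we have $|R_{F_0}|=t_w$ and $|R_{F_0}\cap Z|=d$. If $y'\in\Omega$ fixes the frame and $s\in R_{F_0}$, then $sy'\in\Omega$ exactly when $s$ is a $p$-element modulo $Z$. So at most $|(T^u)_{F_0}|/t_w'$ elements of $\Omega$ fix the frame. Thus there are at most $|Y|/t_w'$ pairs consisting of an element of $\Omega$ and a frame of type $w$ fixed by it.

Conversely, let $(y,R)$ be as in the statement. The torus $C_X(R)$ is $F_0$-stable and lies in exactly $|W_\tau|$ Borel subgroups fixed by $y$. This gives $|W_\tau|$ frames fixed by $y$. From each of them we recover $R$ as the centralizer of $y$ in the torus, so their types satisfy $t_w=t$. Comparing the two counts proves the lemma.
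\end{proof}

Let $m=\dim T_\tau$. On the real cocharacter space of $T_\tau$, the map $wF_0$ acts as $q\vartheta_w$, where $\vartheta_w$ has finite order and $q>1$. Here $q$ is a power of $r$, except for the Suzuki and Ree groups, where it is an odd power of $\sqrt r$. The $\vartheta_w$ run over a coset of $W_\tau$, and $t_w=|\det(q\vartheta_w-1)|$ (see \cite[Section 3.3]{car}).

If $q$ is an integer, then $t_w$ is a product of cyclotomic values $\Phi_e(q)$, one for each irreducible factor $\Phi_e$ of the characteristic polynomial of $\vartheta_w$. Every prime divisor of $d$ divides $q^2-1$. Zsigmondy's theorem therefore gives:
\begin{equation}\label{zsig}
\parbox{0.85\textwidth}{if $\vartheta_w$ has an eigenvalue of order $e\geq3$ and $(q,e)\neq(2,6)$, then $t_w/d$ is divisible by a prime $\ell>e$ modulo which $q$ has order $e$.}
\end{equation}

\section{Cosets of simple groups}

In proving Theorem \ref{simple} we may assume that $g$ is a $p$-element, since otherwise we can change $g$ within its coset or else $P_p(gS)=0$. We need the following result.

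\begin{thm}[{\cite[Theorem 1.1]{gmn}}]\label{gmn}
Let $p$ be odd. If a non-solvable finite group has a self-normalizing Sylow $p$-subgroup, then $p=3$ and the group has a composition factor $\PSL(2,3^{3^a})$ with $a\geq1$.
\end{thm}

\begin{prop}\label{odd}
Theorem \ref{simple} holds for odd $p$. If $S=\PSL(2,3^f)$ with $f>1$ a power of $3$, and $3\mid i$, then $P_3(\phi^iS)\leq27/364$.
\end{prop}

\begin{proof}
If $P_p(gS)>1/2$, then Lemma \ref{sylow} and Theorem \ref{gmn} show that $p=3$ and $S=\PSL(2,3^f)$ with $f$ a power of $3$. As $g$ is a $3$-element, $gS=\phi^iS$ for some $i$. For any $i$, Lemma \ref{shintani} gives $P_3(\phi^iS)=P_3(\PSL(2,q))=2q/(q^2-1)$, where $q=3^{\gcd(i,f)}$. This is $3/4$ if $q=3$, and at most $27/364$ if $q\geq27$.
\end{proof}

\begin{prop}\label{char2}
Theorem \ref{simple} holds for $p=2$ and $S=X_F/Z_F$ with $r=2$. Moreover, $P_2(gS)\leq1/3$ if the map $F_0$ of Lemma \ref{shintani} has $q\geq4$.
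\end{prop}

\begin{proof}
The group of outer diagonal automorphisms has odd order. After conjugating, we may thus assume that $gS=\sigma S$, so that $z=1$. Then $P_2(gS)=P_2(L\tau)$, where $L=X_{F_0}/Z_{F_0}$.

Suppose first that $\tau\neq1$, so $F_0$ is a power of $\phi$. Let $U$ be the Sylow $2$-subgroup of $B_{F_0}$. The group $(T_\tau)_{F_0}$ has order $(q-1)^m$ and normalizes the Sylow $2$-subgroup $U\la\tau\ra$ of $L\la\tau\ra$. It meets $Z$ trivially, because $Z$ has odd order and is inverted by $\tau$. For $q\geq4$, Lemma \ref{sylow} gives $P_2(L\tau)\leq1/3$.

For $q=2$, choose a node of the Dynkin diagram fixed by $\tau$, or the two middle nodes if $X$ has type $A_{2n}$. The corresponding parabolic subgroup $H$ of $L$ is $\tau$-stable and has odd index, so $P_2(L\tau)\leq P_2(H\tau)$. The automorphisms of $H/O_2(H)$ induced by $H\tau$ form the set $\SL(2,2)$ or $\SL(3,2)\tau\cong\PGL(2,7)\setminus\PSL(2,7)$. In both sets the proportion of $2$-elements is $2/3$.

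Now let $\tau=1$. Let $H$ be the parabolic subgroup of $L$ attached to one $F_0$-orbit $J$ of nodes. Then $O^{2'}(H)$ has a quotient $L_J$ isomorphic to $\PSL(2,Q)$, $\PSU(3,Q)$ or $\Sz(Q)$, where $Q\geq q$. We get $P_2(L)\leq P_2(H)\leq P_2(O^{2'}(H))\leq P_2(L_J)$. By \cite[15.1]{st}, $L_J$ has $|L_J|_2^2$ elements of $2$-power order, so $P_2(L_J)$ is respectively
\[\frac Q{Q^2-1},\qquad\frac{\gcd(3,Q+1)\,Q^3}{(Q^2-1)(Q^3+1)},\qquad\frac{Q^2}{(Q^2+1)(Q-1)}.\]
These numbers are less than $1/3$ for $Q\geq4$. For $Q=2$ they are $2/3$, $8/9$ and $4/5$. Unless $L$ is itself $\PSU(3,Q)$ or $\Sz(Q)$, we can choose $J$ with $L_J=\PSL(2,Q)$. Hence $P_2(L)\leq2/3$ unless $L=\PSU(3,2)$ or $L=\Sz(2)$.

In these two cases $\la F,\sigma\ra$ is generated by $F_0=\gamma\phi$ or $F_0=\rho$ respectively, and $F$ is a $2$-power of $F_0$. Since $S$ is simple, $F\neq F_0$, and so $\sigma$ is an odd power of $F_0$. This gives exactly the second and third rows of the table. These cosets are central in $\out(S)$, so the initial conjugation does not affect them.
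\end{proof}

\begin{prop}\label{charodd}
Theorem \ref{simple} holds for $p=2$ and $S=X_F/Z_F$ with $r$ odd.
\end{prop}

\begin{proof}
We bound $P_2(\overline Y)$, where $Y=Y_z(F_0,\tau)$. The group $W_\tau$ is an irreducible Weyl group of rank $m$. If $\tau\neq1$, it has type $B_{\lceil n/2\rceil}$, $B_{n-1}$ or $F_4$ for $X$ of type $A_n$, $D_n$ or $E_6$ respectively. In that case $d$ is a power of $2$, since $\tau$ inverts the odd part of $Z$.

\emph{Case $m\geq3$.} Here $W_\tau$ has a subgroup $H\cong S_4$. We claim that at most half of the $\vartheta_w$ have square $1$. It suffices to consider a coset $H\vartheta$ with $\vartheta^2=1$. If $(h\vartheta)^2=1$, then $h^\vartheta=h^{-1}$, so $h\in H\cap H^\vartheta$. This proves the claim if $H^\vartheta\neq H$. Otherwise $\vartheta$ acts on $H$ as some $h_0\in H$ with $h_0^2=1$, and only $10$ elements $h\in H$ satisfy $(hh_0)^2=1$. So the claim holds. If $\vartheta_w^2\neq1$, then $t_w'\geq5$ by \eqref{zsig}. Lemma \ref{tori} gives $P_2(\overline Y)\leq\frac12+\frac1{10}$.

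\emph{Case $m=2$.} Half of the $w$ have $t_w=q^2-1$. If $(q^2-1)/d$ is not a power of $2$, then $P_2(\overline Y)\leq\frac12+\frac16=\frac23$. If $d$ is not a power of $2$, then $X$ has type $A_2$, $\tau=1$, and $d=3$ divides $q-\epsilon$, where $\epsilon=\pm1$ records whether $F_0$ is untwisted or twisted. The other half of the $w$ then have $t_w=(q-\epsilon)^2$ or $q^2+\epsilon q+1$. So $t_w'\geq3$ for them, and we get the same bound.

We may therefore assume that $q^2-1$ is a power of $2$, that is, $q^2=3$ or $q=3$. If $q^2=3$, then $Y={}^2G_2(3)\cong\PSL(2,8).3$ and $P_2(Y)\leq1/3$. For $q=3$ the data are as follows. The row $B_2$ includes $X$ of type $A_3$ or $A_4$ with $\tau\neq1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
&t&\beta_t\\ \hline
A_2&4,\ 8,\ 13&\frac16,\ \frac12,\ \frac1{39}\\
{}^2A_2&16,\ 8,\ 7&\frac16,\ \frac12,\ \frac1{21}\\
B_2&4,\ 16,\ 8,\ 10&\frac18,\ \frac18,\ \frac12,\ \frac1{20}\\
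G_2&4,\ 16,\ 8,\ 7,\ 13&\frac1{12},\ \frac1{12},\ \frac12,\ \frac1{42},\ \frac1{78}
\end{array}
\]
In each row $\sum\beta_t\leq4/5$ and $\sum\lfloor t\beta_t\rfloor/t\leq5/8$.

Let $\kappa|Y|$ be the number of $y\in\Omega$ for which $C_X(y)$ is a torus. Those with $|C_X(y)_{F_0}|=t$ form a union of $X_{F_0}$-classes of size $|Y|/t$, and by Lemma \ref{tori} there are at most $\lfloor t\beta_t\rfloor$ such classes. Thus $\kappa\leq5/8$. For any other $y\in\Omega$, the group $C_X(y)$ has at least $9$ maximal tori stable under $F_0$. Lemma \ref{tori} now gives $\kappa+9(P_2(\overline Y)-\kappa)\leq4/5$, whence $P_2(\overline Y)\leq29/45<2/3$.

\emph{Case $m=1$.} Either $X=\SL_2$, or $X=\SL_3$ and $\tau\neq1$. The number $d$ is a power of $2$, and the two values of $t_w$ are $q\pm1$. If $q>3$, one of them is not a power of $2$, and $P_2(\overline Y)\leq2/3$.

Let $q=3$. If $X=\SL_3$, then $Y=\SL(3,3)\tau$ and $C_{\SL(3,3)}(\tau)=\mathrm{SO}(3,3)\cong S_4$. Take $u$ of order $3$ in this subgroup. Then $u\tau$ has order $6$, and its centralizer in $\SL(3,3)$ is $\la u\ra$. So its class fills one third of $Y$, and $P_2(Y)\leq2/3$.

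If $X=\SL_2$, then $\overline Y$ is $\PSL(2,3)\cong A_4$ for $z=1$, and $S_4\setminus A_4$ for $z=-1$. The proportions are $1/3$ and $1$. Here $\la F,\sigma\ra=\la\phi\ra$, so $F=\phi^f$ with $f>1$ a power of $2$, and $\sigma=\phi^i$ with $i$ odd. The case $z=-1$ is the first row of the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
It remains to treat $p=2$ for $A_n$ with $n\geq7$, for the sporadic groups and for the Tits group. We use induction on $|S|$.

Choose a random element of a coset of $A_n$ in $S_n$. For each $k\leq n-2$, the cycle through $1$ has length $k$ with probability $1/n$. If $n\geq8$, at least $(n-2)/2\geq n/3$ of these $k$ are not powers of $2$, namely $6$ and the odd $k\geq3$. If $n=7$, the lengths $3$ and $5$ contribute $2/7$, and one of the lengths $6$ and $7$ contributes another $2/7$. So $P_2(gS)\leq2/3$.

Each remaining group $S$ has a maximal subgroup $H$ of odd index whose conjugacy class is invariant under $\aut(S)$, as listed below \cite{atlas}.
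\[
\begin{array}{ll|ll|ll}
S&H&S&H&S&H\\ \hline
M_{11}&2.S_4&HS&4^3.L_3(2)&Th&2^{1+8}.A_9\\
M_{12}&2^{1+4}.S_3&McL&2.A_8&Fi_{22}&2^{10}.M_{22}\\
M_{22}&2^4.S_5&Suz&2^{1+6}.U_4(2)&Fi_{23}&2^{11}.M_{23}\\
M_{23}&M_{22}&Co_1&2^{11}.M_{24}&Fi_{24}'&2^{11}.M_{24}\\
M_{24}&2^4.A_8&Co_2&2^{10}.M_{22}.2&B&2^{1+22}.Co_2\\
J_1&2\times A_5&Co_3&2^4.A_8&M&2^{1+24}.Co_1\\
J_2&2^{1+4}.A_5&He&2^{1+6}.L_3(2)&O'N&4^3.L_3(2)\\
J_3&2^{1+4}.A_5&HN&2^{1+8}.A_5^2.2&Ly&2.A_{11}\\
J_4&2^{11}.M_{24}&Ru&2^{3+8}.L_3(2)&{}^2F_4(2)'&2^2.[2^8].S_3
\end{array}
\]
By the Frattini argument, $K=N_{S\la g\ra}(H)$ has odd index in $S\la g\ra$, and $gS\cap K=kH$ for some $k$. Lemma \ref{sylow} gives $P_2(gS)\leq P_2(kH)$.

In three cases $H/O_2(H)\cong S_3$. All automorphisms of $S_3$ are inner, so $P_2(kH)\leq P_2(S_3)=2/3$. In the other cases $H$ has a non-abelian composition factor that does not occur in the table of Theorem \ref{simple}. Then $P_2(kH)\leq2/3$ by Proposition \ref{reduction} and induction.
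\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
By Theorem \ref{simple}, $c_p(S)\leq c_p$ whenever $S^m$ is $p$-relevant. So $P_p(gN)\leq c_p^{\,t}$ for all $g\in G$, by Proposition \ref{reduction}. Now sum over the cosets $gN$ that are $p$-elements of $G/N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Let $p$ be any prime with $P_p(G)>0$. For $U$ open and normal in $G$, a chief series of $G/U$ has at most $\log P_p(G)/\log c_p$ factors that are $p$-relevant. Choose $U$ for which their number is largest. Then $U/V$ contains no $p$-relevant chief factor of $G/V$, for any open normal subgroup $V\leq U$ of $G$. For $p=2$ this is the first claim. If $G$ is not virtually prosolvable, the groups $U/V$ have arbitrarily many non-abelian composition factors, all in $\Sigma$. This proves the conjecture.
\end{proof}

\section{Optimality of the constants}

For $p=2$ let $(S,\alpha)=(\PSL(3,4),\gamma\phi)$, and for $p=3$ let $(S,\alpha)=(\PSL(2,27),\phi)$. Then $\alpha$ has order $p$, and $P_p(\alpha^iS)=c_p$ for $p\nmid i$.

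\begin{proof}[Proof of optimality in Theorem \ref{main} for $p=2,3$]
Let $\ell\equiv1\pmod p$ be a prime. Put $N=S^t$ and $G=(C_\ell\times N)\rtimes\la\alpha\ra$, where $\alpha$ acts faithfully on $C_\ell$ and diagonally on $N$. The group $G/N$ has $(p-1)\ell+1$ elements of $p$-power order, and each non-trivial one is a coset $xN$ with $P_p(xN)=c_p^{\,t}$. Hence $P_p(G)/P_p(G/N)\to c_p^{\,t}$ as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{main} for $p\geq5$]
If $q=2p^k\pm1$ is a prime power, then $S=\PSL(2,q)$ has $|S|/2p^k$ Sylow $p$-subgroups of order $p^k$, any two meeting trivially. So $P_p(S)>\frac12-\frac1{2p^k}$. If this happens for infinitely many $k$, the groups $G=N=S^t$ show that $1/2$ is best possible.

Conversely, suppose that $1/2$ is best possible. By Proposition \ref{reduction}, there is a sequence of cosets $gS$ with $P_p(gS)\to1/2$. We pass to subsequences freely. For the groups of Lie type we apply Lemma \ref{shintani}. Since $p\geq5$ we have $\tau=1$, and $\overline Y$ is a coset of $L=X_{F_0}/Z_{F_0}$ in the adjoint group. If $L$ is solvable, it is $\PSL(2,2)$, $\PSL(2,3)$, $\PSU(3,2)$ or $\Sz(2)$, and $P_p(\overline Y)\leq1/4$. So we may assume that $L$ is non-solvable.

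We first show that no term of the sequence equals $1/2$. Otherwise, by Lemma \ref{sylow} and Theorem \ref{gmn}, we have $|N(P):P|=2$ for a Sylow $p$-subgroup $P$ of the group generated by the coset, and each $p$-element of the coset lies in a unique Sylow $p$-subgroup. Its centralizer then lies in a Sylow normalizer, and so is solvable. This excludes the trivial coset, which contains $1$. A non-trivial coset of $p$-power order occurs only for $L=\PSL^\pm(n,q)$ with $p\mid n$. It contains the image of a $p$-element $\mathrm{diag}(\lambda,1,\dots,1)$, which centralizes $\SL^\pm(n-1,q)$. This is again a contradiction.

Thus either $S=A_n$ with $n\to\infty$, or $|L|\to\infty$. In $A_n$ the cycle through $1$ has any given length with probability at most $2/n$, so $P_p(A_n)\to0$. If $r=p$, then $\overline Y=L$, and Lemma \ref{sylow} gives $P_p(L)\leq|Z|/|T_{F_0}|\leq(m+1)/(q-1)^m\to0$. So $r\neq p$, and Lemma \ref{tori} applies.

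Suppose that $m\to\infty$. Then $X$ is classical, and a random $\vartheta_w$ is a signed permutation with uniformly distributed underlying permutation (acting, in type $A$, on the sum-zero hyperplane). A cycle of length $k>2$ gives an eigenvalue of order $k/2$, $k$ or $2k$. Fix $M\geq12$. The numbers of cycles of lengths $k=1,2,\dots$ are asymptotically independent Poisson variables with means $1/k$ \cite{at}. So, with probability tending to $1$, there are four different cycle lengths greater than $M$. Then $t_w/d$ has two prime divisors greater than $M/2$, by \eqref{zsig}, and $t_w'>M/2$. Hence $P_p(\overline Y)\to0$, a contradiction.

We may now fix the root system and the twisting of $F_0$, with $q\to\infty$. Note that $d$ is bounded, that $t_w\geq(q-1)^m$, and that $t_w$ divides $(q^k-1)^m$ for a fixed even $k$. If $r$ is constant, the $p$-part of $q^k-1$ is $O(\log q)$, so all $t_w'$ tend to infinity, which is impossible. Hence $r\to\infty$, and $q$ is an odd integer.

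Distinct cyclotomic polynomials take values with bounded greatest common divisor. So there is an $e$ such that, along a subsequence, $\Phi_{e'}(q)$ has bounded $p$-part for every $e'\neq e$ that occurs. Let $E$ be the set of the $\vartheta_w$ whose characteristic polynomial is a power of $\Phi_e$. Then $t_w'\to\infty$ for $\vartheta_w\notin E$, so $|E|\geq|W|/2$.

Assume that $m\geq2$. Then $|E|\geq3$, so $e>1$ and no element of $E$ fixes a non-zero vector. All elements of $E$ have the same determinant, so $E$ consists of all the $\vartheta_w$ with that determinant. Now $\vartheta_1$ permutes the simple coroots. If it has at least two orbits, then $\vartheta_1$ and $s\vartheta_1$, for a reflection $s$, both fix non-zero vectors and have opposite determinants. This is a contradiction. The only other case is ${}^2A_2$, where $|E|\leq2$.

Therefore $m=1$, and the two values of $t_w'$ are the $p'$-parts of the coprime numbers $(q\pm1)/2$. One of them tends to infinity, so the other is eventually $1$. That is, $q=2p^k\pm1$ with $k\to\infty$.
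\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Let $p\in\{2,3\}$ and $c=c_p$. For $0\leq u\leq1$ put $\theta(u)=\sum_{j\geq0}(p-1)p^{-j-1}u^{p^j}$, so that $\theta_p=\theta(c)$. We have
\begin{equation}\label{theta}
\theta(u)=\frac{p-1}p\,u+\frac1p\,\theta(u^p),\qquad\theta(u)^k\leq\theta(u^k)\quad(k\geq1),
\end{equation}
the inequality by convexity. By \eqref{twisted}, the groups $\Gamma_e(S,\alpha)$ built from the pair at the start of this section satisfy $\liminf_eP_p(\Gamma_e(S,\alpha))\geq\theta_p$. So $\theta_p$ cannot be lowered.

Now let $S$ be any non-abelian simple group, not in $\Sigma$ if $p=2$. Let $N=S^n$, and let $D$ be a $p$-subgroup of $\out(N)$. For $x\in D$ let $h(x)$ be the proportion of $p$-elements in the coset $x$. Then $h\leq c$, by Lemma \ref{cycles} and Theorem \ref{simple}. Writing $\mathbb E$ for the average, we claim that
\begin{equation}\label{moment}
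\mathbb E_D(h^k)<\theta(c^k)\qquad\text{for all }k\geq1.
\end{equation}

Let $n=1$. If $D$ contains no coset from the table of Theorem \ref{simple}, then $h<\theta(c)$ on $D$, and \eqref{theta} gives the claim. Otherwise $p$ divides $\deg F$, and the cosets with $p\mid\deg\sigma$ form a subgroup $D_0$ of index $p$ in $D$. For $p=3$, Proposition \ref{odd} gives $h\leq27/364$ on $D_0$. For $p=2$, the map $F_0$ attached to an element of $D_0$ has even degree. So either $q\geq4$ and $h\leq1/3$ by Proposition \ref{char2}, or $h=P_2(\Sp(4,2))=16/45$. In all cases $h<(1-1/p)c^p<\theta(c^p)$ on $D_0$. Hence $\mathbb E_{D_0}(h^k)<\theta(c^{pk})$, and the claim follows from \eqref{theta}, since $h\leq c$ outside $D_0$.

Let $n>1$ and use induction. If $D$ is intransitive on the simple factors, restrict to one orbit; this does not decrease $h$. Otherwise let $D_0$ be a normal subgroup of index $p$ containing the stabilizer of a factor. It has $p$ orbits, and accordingly $h=h_1\cdots h_p$ on $D_0$. By the inequality of arithmetic and geometric means and by induction,
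\[\mathbb E_{D_0}(h^k)\leq\frac1p\sum_{i=1}^p\mathbb E_{D_0}(h_i^{pk})<\theta(c^{pk}).\]
As before, \eqref{moment} follows.

Finally, suppose that a finite quotient of $G$ has a $p$-relevant chief factor. We may assume that $G$ is finite and that this factor is a minimal normal subgroup $N$. Let $K/N$ be a Sylow $p$-subgroup of $G/N$, and let $D$ be its image in $\out(N)$. Lemma \ref{sylow}, applied to the trivial coset $G$, and \eqref{moment} give $P_p(G)\leq P_p(K)\leq\mathbb E_D(h)<\theta_p$.
\end{proof}

\section{Subgroups of groups with many $p$-elements}

Call a pair $(M,\alpha)$ \emph{good} if $\alpha$ normalizes $M$ in some finite group and $\alpha M$ consists of $p$-elements. A direct product of good pairs is good.

\begin{lemma}\label{good}
Every group in $\mathfrak C_p$ embeds in $M$ for some good pair $(M,\alpha)$.
\end{lemma}

\begin{proof}
Consider first the simple groups in $\mathfrak C_p$. For $C_p$ take $\alpha=1$. For $C_\ell$ with $\ell\neq p$, take the additive group of a finite field of characteristic $\ell$, with $\alpha$ multiplication by an element of order $p$. If $p=2$, the groups in $\Sigma$ are covered by Theorem \ref{simple}, and $A_5<A_6\in\Sigma$.

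An extension of $K_1$ by $K_2$ embeds in the regular wreath product $K_1\wr K_2$. So it suffices to embed $M\wr N$ when $(M,\alpha)$ and $(N,\beta)$ are good. Let $p^e$ be the largest order of an element of $\beta N$, and put $\Delta=N\la\beta\ra$ and $\Lambda=\Delta\times C_{p^e}$, with $C_{p^e}=\la c\ra$. In the regular wreath product $M\la\alpha\ra\wr\Lambda$, let $a$ be the element of the base group that equals $\alpha$ on $\Delta\times\{1\}$ and $1$ elsewhere. Put $M'=M^\Lambda\rtimes N$ and $\alpha'=a\beta c$.

Since $a$ centralizes $\Delta$, the element $\alpha'$ normalizes $M'$. Also $M'$ contains $M\wr N$. An element of $\alpha'M'$ acts on $\Lambda$ as $\beta nc$ for some $n\in N$. Each of its cycles has length $p^e$ and meets $\Delta\times\{1\}$ exactly once. Hence its $p^e$-th power lies in the base group and has all coordinates in $\alpha M$. So $(M',\alpha')$ is good.
\end{proof}

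\begin{proof}[Proof of Theorem \ref{embed}]
If $P_p(G)>0$, the proof of Corollary \ref{conj} shows that $G$ is virtually pro-$\mathfrak C_p$. By Dickson's list of subgroups, the non-abelian simple sections of the groups in $\Sigma$ lie in $\Sigma\cup\{A_5\}$. So $\mathfrak C_p$ is closed under subgroups, and every closed subgroup of $G$ is virtually pro-$\mathfrak C_p$.

Conversely, let $H$ be pro-$\mathfrak C_p$, and let $I$ be the set of its open normal subgroups. For each $n$, Lemma \ref{good} provides a good pair $(M_n,\alpha_n)$ such that $M_n$ contains a copy of every group of order $n$ in $\mathfrak C_p$. Choose $e_n\geq 1$ and write $\Gamma_{e_n}(M_n,\alpha_n)=V_n\la g_n\ra$. Let $G_n=V_n^I\la g_n\ra$, with $g_n$ embedded diagonally in $(V_n\la g_n\ra)^I$. By \eqref{twisted}, the coset $g_n^iV_n^I$ consists of $p$-elements whenever $p^{e_n}\nmid i$. So $P_p(G_n)\geq1-p^{-e_n}$.

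The group $H$ embeds in $\prod_{U\in I}H/U$, hence in $G=\prod_nG_n$. We have $P_p(G)\geq\prod_n(1-p^{-e_n})$, which is as close to $1$ as we wish for suitable $e_n$.

Finally, if $H$ is open and normal in $\widetilde H$, then $\widetilde H$ embeds in $G\wr(\widetilde H/H)$. The base group is open in this wreath product, and its $p$-elements have positive measure.
\end{proof}

\section{Pairs generating a pro-$p$ group}

\begin{proof}[Proof of Theorem \ref{pairs}]
The pairs generating a pro-$p$ group form a closed subset of $G\times G$ that contains $P\times P$. This gives the lower bound and, by Fubini's theorem, the equality.

If $G$ is finite, each such pair lies in one of at most $|G:P|$ Sylow $p$-subgroups. So there are at most $|G:P||P|^2$ of them, and $P_p(G,G)\leq1/|G:P|$. In general, $P_p(G,G)\leq P_p(G/U,G/U)\leq1/|G:PU|$ for every open normal subgroup $U$, and the infimum of the right-hand side is $\mu(P)$.

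The lower bound is attained when $P$ is normal. For a Frobenius group $G=C_\ell\rtimes C_{p^n}$ we have $P_p(G,G)>(1-p^{-2n})\mu(P)$, so the upper bound cannot be improved either.
\end{proof}

In particular, if $P_p(g,G)>0$ on a set of positive measure, then $P$ is open. This applies when $P_p(g,G)>0$ for every $p$-element $g$, because the $p$-elements then have measure $P_p(1,G)>0$. Conversely, if $P$ is open, then so is $O_p(G)$, and $P_p(g,G)\geq|G:O_p(G)|^{-1}$ for every $p$-element $g$.

\end{document}
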